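\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}

\begin{document}

\title{On simple modules with few non-projective Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that when $G$ is a finite group whose $p$-rank is large compared with $d,$ a simple module
in characteristic $p$ which has $p^{\prime}$-dimension and at most $d$ non-projective Jordan blocks on each shifted cyclic
subgroup is induced from a module of dimension at most $d.$ The rank required is polynomial in $d$ and independent of $p.$
Simple endotrivial modules belong to the case $d=1.$
\end{abstract}

\section{Introduction:} Let $G$ be a finite group and $k$ be an algebraically closed field of prime characteristic $p.$
By a \emph{shifted element} of $G$ we mean an element $u \in J(kE) \backslash J(kE)^{2},$ where $E$ is an elementary
Abelian $p$-subgroup of $G.$ Then $u^{p}=0.$ The basic example is $x-1,$ for $x$ of order $p.$
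For a finite dimensional $kG$-module $V,$ let $\delta(V)$ be the largest number of Jordan blocks of size less than $p$ which any
shifted element has on $V.$ Jordan types of this kind were studied systematically by Carlson, Friedlander and Pevtsova \cite{cfp}.
Blocks of size $p$ are not counted, so $\delta(V)$ may be small when ${\rm dim}_{k}(V)$ is enormous. In particular,
by Dade's theorem \cite{dade}, an endotrivial module has dimension prime to $p$ and has $\delta(V)=1.$

\medskip
For groups of $p$-rank at least $2,$ Robinson \cite{rob}, building on Navarro-Robinson \cite{navrob}, proved that a faithful simple endotrivial module
either restricts irreducibly to a quasi-simple normal subgroup, or is induced from a $1$-dimensional module of a strongly $p$-embedded subgroup.
Lassueur, Malle and Schulte \cite{lms} conjectured that the quasi-simple groups which occur have $p$-rank at most $2.$ This was established
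in \cite{lms}, Lassueur-Malle \cite{lm} and L\"ubeck-Malle \cite{luebmal}. The method there is to lift the module to characteristic $0,$
and to find a $p$-singular zero of the resulting irreducible character.

\medskip
Here, we show that the scarcity of simple endotrivial modules is the first case of a general phenomenon.
We will prove that there is a polynomial $r,$ independent of $p,$ with the following property. If $G$ is any finite group of $p$-rank at least $r(d),$
and $V$ is a simple $kG$-module of dimension prime to $p$ with $\delta(V) \leq d,$ then $V$ is induced from a $kH$-module $W,$ where:

\medskip
\noindent i) ${\rm dim}_{k}(W) \leq d.$

\medskip
\noindent ii) $H$ contains a Sylow $p$-subgroup of $G,$ and no element of order $p$ fixes more than $d$ cosets of $H.$

\medskip
Conversely, i) and ii) imply that $\delta(V) \leq d^{2}.$ For $d=1,$ condition ii) says that $H$ is $G$ or is strongly $p$-embedded.
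In that case the papers above give a much better rank bound than our proof does. We know of no earlier result of this kind for any $d>1.$

\medskip
The new difficulty is that $V$ need not lift. We show instead that, in an alternating or classical group, a non-trivial $V$ would give rise to a
projective summand on a large subgroup. That summand does lift, and its character is contained in a restriction of a single irreducible character.
We rule this out using the hook removal formulae which were applied to individual characters in \cite{lms} and \cite{luebmal}. For sums of characters, the
problem is to limit cancellation, which is done in Section 3. Our Clifford theory follows the pattern of \cite{rob}, and we use the classification of finite simple groups.

\section{Some preliminaries and reductions}

\medskip
We fix a positive integer $d.$ A quantity is \emph{bounded} if it is at most a polynomial in $d$ whose coefficients are absolute constants,
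and is \emph{large} if it exceeds a suitable such polynomial. For a $p^{\prime}$-subgroup $Y,$ we write
${\hat Y} = |Y|^{-1}\sum_{y \in Y} y,$ so that $V^{Y} = {\hat Y}V$ and $[V,Y] = (1-{\hat Y})V.$

\medskip
For a shifted element $u \in kE$ and a $kE$-module $M,$ set $$M(u) = {\rm Ker}(u)/{\rm Im}(u^{p-1}).$$ Its dimension is the number of Jordan
blocks of size less than $p,$ so it is non-zero if $p$ does not divide ${\rm dim}_{k}(M).$ The construction is an additive functor of $M.$
By the theorems of Dade \cite{dade} and Chouinard \cite{chou}, a $kG$-module $M$ is projective if and only if $M(u)=0$ for every shifted element $u$ of $G.$
Notice that $\delta$ does not increase on passing to subgroups or summands, and is unchanged on factoring out a normal $p^{\prime}$-subgroup which acts trivially.

\medskip
\noindent {\bf Lemma 1:} \emph{If $G$ has $p$-rank greater than ${\rm dim}_{k}(V)^{2},$ then some shifted element annihilates $V.$ Hence $\delta(V) = {\rm dim}_{k}(V).$}

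\medskip
\noindent {\bf Proof:} If $x_{1},\ldots,x_{s}$ is a basis of an elementary Abelian subgroup and $s > {\rm dim}_{k}(V)^{2},$ then the $x_{i}-1$ are linearly dependent in ${\rm End}_{k}(V).$

\medskip
We call a group $B$ \emph{wide} if it acts trivially on each $kB$-module of dimension at most $d.$ A quasi-simple group is wide if, for some prime $\ell \neq p,$ it has an elementary
Abelian $\ell$-subgroup of rank greater than $d$ which meets the centre trivially.

\medskip
\noindent {\bf Lemma 2:} \emph{Let $V$ be a $kG$-module with $\delta(V) \leq d,$ and let $A$ and $B$ be commuting subgroups of $G,$ with $B$ wide. Then:}

\noindent \emph{i) $B$ acts trivially on $V(u)$ for each shifted element $u$ of $A.$}

\noindent \emph{ii) $[V,Y]$ is a projective $kA$-module for each $p^{\prime}$-subgroup $Y$ of $B.$}

\noindent \emph{iii) If $x \in A$ has order $p,$ $y \in C_{G}(x)$ and $b \in B,$ then $y$ and $yb$ have the same trace on $V.$}

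\medskip
\noindent {\bf Proof:} Part i) is clear. It gives $[V,Y](u) = [V(u),Y] = 0,$ so ii) follows. For iii), put $u = x-1$ and
$$M_{i} = ({\rm Ker}(u) \cap {\rm Im}(u^{i-1}))/({\rm Ker}(u) \cap {\rm Im}(u^{i})).$$
As a $kC_{G}(x)$-module, $V$ has a filtration with $i$ factors $M_{i}$ for each $1 \leq i \leq p.$ The factors $M_{p}$ contribute $0$ to a trace, and the other $M_{i}$ are sections of $V(u).$

\medskip
\noindent {\bf Lemma 3:} \emph{Let $V$ be a modular constituent of $\chi \in {\rm Irr}(G),$ and let $U$ be a $p^{\prime}$-subgroup normalized by a subgroup $A.$
If $Q$ is a projective summand of the $kA$-module $V^{U},$ then the ordinary character of $Q$ is contained in the character of $A$ on the $U$-fixed points of $\chi.$}

\medskip
\noindent {\bf Proof:} Let $X$ be a lattice affording $\chi.$ Then $Q$ is a section of the reduction of $X^{U}.$ Being projective and injective, it is a summand of that reduction.
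Projective summands of the reduction of a lattice lift to summands of the lattice.

\medskip
\noindent {\bf Lemma 4:} \emph{Let $V$ be a faithful primitive simple $kG$-module of dimension prime to $p,$ with $\delta(V) \leq d.$ If $F^{*}(G)$ is a $p^{\prime}$-group,
then $G$ has $p$-rank at most $5\log_{2}d+1.$}

\medskip
\noindent {\bf Proof:} Set $F = F(G)$ and $Z = Z(G).$ Normal subgroups act homogeneously on $V,$ so Abelian normal subgroups are central. Hence $F/Z$ is Abelian, and commutation is a
non-degenerate form on it. Each component $K$ also acts homogeneously, with a faithful irreducible constituent $\theta_{K},$ say.

\medskip
Let $x$ have order $p,$ and let $C$ be a $p^{\prime}$-subgroup of $C_{G}(x).$ If a simple $kC$-module $\eta$ has multiplicity prime to $p$ in $V,$ then $x$ has a non-projective
Jordan block on ${\rm Hom}_{kC}(\eta,V),$ so that $\eta(1) \leq d.$ We apply this in three ways.

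\medskip
Firstly, $x$ centralizes at most $\log_{2}d$ components. Secondly, $|C_{F/Z}(x)| \leq d^{2}.$ Indeed, the form is non-degenerate on $C_{F/Z}(x)$ by coprime action, so $C_{F}(x)$ acts homogeneously,
with a constituent of degree $|C_{F/Z}(x)|^{1/2}.$ Thirdly, $x$ has at most $\log_{2}d$ cycles of length $p$ on the components. To see this, choose a component $K$ from each such cycle, and map it into
$C_{G}(x)$ by $g \mapsto gg^{x}\cdots g^{x^{p-1}}.$ The components in the cycle contribute the character $g \mapsto \theta_{K}(g)^{p}$ of $K.$ In the character ring, this is congruent (mod $p$) to
the irreducible character $g \mapsto \theta_{K}(g^{p}),$ of degree at least $2.$ We take $\eta$ to be the product of these irreducible characters.

\medskip
Now let $E$ be an elementary Abelian $p$-subgroup, and let $E_{1}$ be the kernel of its action on the set of components. If $E/E_{1}$ has rank $a,$ then $E$ moves at least $pa$ components,
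and some element of $E$ moves at least half of these. Hence $a \leq 2\log_{2}d.$

\medskip
Write the socle of $F/Z$ as a direct product of minimal $E_{1}$-invariant subgroups. Call these factors, and the components, \emph{pieces}. Then $E_{1}$ induces a cyclic group on each piece.
For components, this holds because their automorphisms of coprime order are conjugate to field automorphisms \cite{gls}. No non-identity element of $E_{1}$ centralizes every piece, as $C_{G}(F^{*}(G)) = Z.$
Thus if $E_{1}$ has rank $s \geq 1,$ there are at least $s$ pieces, and some non-identity element centralizes $s-1$ of them. Hence $s-1 \leq 3\log_{2}d.$

\section{A lemma on hook removal}

\medskip
We use bead diagrams with one or two \emph{rows}. Each row has one position at each integer \emph{level}. The positions are also partitioned into \emph{runners}, and there is an integer $f \geq 1$
such that the levels on each runner run once through a residue class (mod $f$). There are thus at most $2f$ runners.

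\medskip
A \emph{configuration} $S$ is a set of positions, called beads, containing all positions of sufficiently low level and none of sufficiently high level. The other positions are gaps.
The \emph{size} $\sigma(S)$ is the sum of the absolute values of the levels of the beads of positive level and the gaps of non-positive level. Moving a bead from level $z$ to a gap at level $z^{\prime}$ adds $z^{\prime}-z$ to the size.
A partition $\lambda$ is represented by the single row $\{\lambda_{i}-i+1 : i \geq 1\},$ which has size $|\lambda|.$

\medskip
A \emph{step} moves a bead to a gap immediately below it in its row. A \emph{singular pair} $(b,g)$ of $S$ consists of a bead $b$ and a lower gap $g$ on the same runner. Its \emph{length} is the
difference of their levels, and $S_{b,g}$ denotes the result of moving $b$ to $g.$ The \emph{core} of $S$ is obtained by pushing all beads down their runners as far as possible.
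If the core is $R,$ then $S$ has exactly $(\sigma(S)-\sigma(R))/f$ singular pairs.

\medskip
Given a set $\mathcal{F}$ of configurations and $S \in \mathcal{F},$ we say that a singular pair $(b,g)$ of $S$ is \emph{cancelled} if some $T \in \mathcal{F} \backslash \{S\}$ has a singular pair
$(b^{\prime},g^{\prime})$ of the same length with $T_{b^{\prime},g^{\prime}} = S_{b,g}.$

\medskip
\noindent {\bf Lemma 5:} \emph{Let $\Lambda_{1},\Lambda_{2}$ be configurations whose cores have size at most $4f.$ Suppose that each member of $\mathcal{F}$ is obtained from $\Lambda_{1}$ or $\Lambda_{2}$ by at
most $j$ steps, where $j$ is bounded. If $S \in \mathcal{F},$ and all but a bounded number of the singular pairs of $S$ are cancelled, then $\sigma(S)/f$ is bounded.}

\medskip
\noindent {\bf Proof:} Put $m = \sigma(S)/f.$ In the core of $\Lambda_{i},$ the top bead of each runner has level at most $5f$ in absolute value. A step affects the core only by transferring a top bead from one runner
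to another. Hence these levels stay below $(j+6)f$ in absolute value, and the core of $S$ has size at most a bounded multiple of $f.$ So $S$ has at least $m-c_{1}$ singular pairs, with $c_{1}$ bounded.

\medskip
Call a position \emph{unstable} if $S$ has both a bead and a gap within distance $j$ of it in its row. Let $N$ be the largest number of unstable positions on a runner. At least $N/2$ of these lie in one row.
Taking every $(2j+1)$-th of them, we find at least $N/(4j+2)$ disjoint intervals of that row, each of length at least $f,$ and each containing a bead and a gap.
Each interval has at least $f/2$ beads or at least $f/2$ gaps. So there are $t \geq N/(8j+4)$ intervals of the same kind, and any two of them provide at least $f/2$ instances of a gap below a bead.
The number of such instances in a row is at most $\sigma(S).$ Thus $t(t-1) \leq 4m,$ and $N \leq c_{2}(1+\sqrt{m})$ with $c_{2}$ bounded.

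\medskip
We now count cancelled pairs. Call $(b,g)$ \emph{short} if $b$ and $g$ lie in the same row at distance at most $j.$ Then $f \leq j$ and $b$ is unstable, so there are at most $2j^{2}N$ short pairs.

\medskip
Suppose that $(b,g)$ is not short, and is cancelled by $T$ and $(b^{\prime},g^{\prime}),$ where $T$ is obtained from $\Lambda \in \{\Lambda_{1},\Lambda_{2}\}.$ The lengths agree and $T \neq S,$ so $b \neq b^{\prime}$ and $g \neq g^{\prime}.$ Hence
$$S \backslash T = \{b,g^{\prime}\}, \qquad T \backslash S = \{g,b^{\prime}\}.$$
In particular, $S$ and $\Lambda$ differ in at most $2j+4$ positions. Call a position \emph{special} if it lies within distance $j$ of one of these in its row. The special positions depend only on $S$ and $\Lambda,$ and their number is bounded.

\medskip
Suppose that $b$ is not special. Then $b \in \Lambda \backslash T.$ Since $T$ arises from $\Lambda$ by at most $j$ steps, there is a position of $T \backslash \Lambda$ in the same row, below $b$ and within distance $j$ of it.
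This position lies in $T \backslash S,$ and it is not $g,$ as the pair is not short. So $b$ is unstable and $b^{\prime}$ is lower than $b.$ In the same way, if $g$ is not special, then $g$ is unstable and $g^{\prime}$ is higher than $g.$

\medskip
These cannot both happen, because the two pairs have the same length. So one of $b,g$ is special, while the other is on the same runner and is special or unstable. The number of cancelled pairs is therefore at most
a bounded multiple of $1+N.$ We conclude that $m \leq c_{3}(1+\sqrt{m})$ with $c_{3}$ bounded, as required.

\section{The quasi-simple groups}

\medskip
Throughout this section, $L$ is a quasi-simple group of large $p$-rank whose centre is a $p^{\prime}$-group, and $V$ is a simple $kL$-module of dimension prime to $p$ with $\delta(V) \leq d.$
Sporadic groups, groups with exceptional multiplier, and exceptional groups of Lie type in characteristic other than $p$ have $p$-rank below an absolute constant \cite{gls}. Three families remain.

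\medskip
\noindent {\bf Lemma 6:} \emph{If $L/Z(L) \cong {\rm Alt}(n),$ then $V$ is trivial.}

\medskip
\noindent {\bf Proof:} Here $n/p$ is large. Put $j = 5d+20,$ and let $B$ and $A$ be the preimages of the alternating groups on the first $j$ and the last $n-j$ points.
They commute, $B$ is wide, and $p$ divides $|A|.$ Since $Z(L) \leq B,$ Lemma 2 i) shows that $Z(L)$ acts trivially on $V.$ So we may take $L = {\rm Alt}(n).$

\medskip
Choose a character $\chi^{\lambda}$ of ${\rm Sym}(n)$ whose restriction has $V$ as a modular constituent. The block of $V$ has maximal defect, so the $p$-core of $\lambda$ has size less than $p$ if $p$ is odd,
and at most $3$ if $p=2.$

\medskip
If $V$ is non-trivial and $1 \neq Y \leq B$ is a $p^{\prime}$-group, then $[V,Y]$ is a non-zero projective $kA$-module. Induce its character to ${\rm Sym}(n-j).$ By Lemma 3, we obtain a
character $\Psi$ which vanishes on $p$-singular elements, and each of whose constituents is labelled by a partition obtained from $\lambda$ or its conjugate by removing $j$ nodes.
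Let $\mathcal{F}$ be the set of these labels, and take $f=p.$

\medskip
If $p$ divides $s,$ then $\Psi$ vanishes on every element with a cycle of length $s.$ Apply the Murnaghan-Nakayama rule, and use the linear independence of the characters of ${\rm Sym}(n-j-s).$
We see that every singular pair of every member of $\mathcal{F}$ is cancelled. By Lemma 5, $(n-j)/p$ is bounded, a contradiction.

\medskip
In the next four Lemmas, $L$ is a classical group over ${\rm GF}(q),$ where $p$ does not divide $q.$ We regard $V$ as a module for the simply connected group $G,$ which is a special linear, special unitary,
symplectic or spin group. Let $n$ be the Witt index of the natural module, or its dimension in the linear case. Put $q_{0}=q^{2}$ in the unitary case and $q_{0}=q$ otherwise, and let $e$ be the order of $q_{0}$ (mod $p$).
The $p$-rank is at most a linear function of $n/e$ (see 4.10 of \cite{gls}), so $n/e$ is large. If $e>1,$ then $p$ is odd and does not divide $|Z(G)|,$ so the bound on $\delta(V)$ holds for $G.$ If $e=1,$ we shall
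apply it only to non-central elements of order $p,$ whose images in $L$ have order $p.$

\medskip
Fix a standard basis, and the corresponding Borel subgroup $UT.$ For a standard Levi subgroup $M,$ let $U_{M}$ be the unipotent radical of $MU.$ Let $B_{i}$ and $A_{i}$ be the classical subgroups of $G$
belonging to the first $i$ hyperbolic planes and to their orthogonal complement. In the linear case, we use the first $i$ and the last $n-i$ basis vectors. These subgroups commute.
Let $S_{i} \cong {\rm SL}_{i}(q_{0})$ be the subgroup of $B_{i}$ belonging to the first $i-1$ simple roots, and let $U_{i} = U_{M}$ for $M = S_{i}A_{i}T.$

\medskip
We fix $j \in \{5d+20,5d+21\}$ with $n-j$ odd. Then $S_{i}$ and $B_{i}$ are wide for $i \geq j,$ and $A_{i}$ is wide for $i \leq n-j.$

\medskip
By a \emph{principal series character} we mean a constituent of ${\rm Ind}_{UT}^{G}(1),$ and similarly for Levi subgroups and their semisimple parts. Harish-Chandra restriction takes these to sums of
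principal series characters, according to the branching rule in the Weyl group. They are trivial on the centre, and remain irreducible on the semisimple part. We refer to \cite{gm} for these facts and for Lusztig induction.

\medskip
\noindent {\bf Lemma 7:} \emph{Let $M = S_{e}T.$ Then $V$ lies in the principal block, and $V^{U_{M}}$ has dimension prime to $p.$ Furthermore, $V$ is a modular constituent of a principal series character $\chi.$}

\medskip
\noindent {\bf Proof:} Put $e^{\prime} = \max(e,2).$ Choose $x \in S_{e^{\prime}} \cap M$ of order $p$ whose fixed space on the natural module is the space belonging to $A_{e^{\prime}}.$
If $e>1,$ any element of order $p$ in $S_{e}$ will do. If $e=1,$ take ${\rm diag}(t,t^{-1}) \in S_{2}.$

\medskip
Let $i = \max(e^{\prime}+2,j).$ An element $y \in C_{G}(x)$ preserves the fixed space of $x$ and its complement. All possible determinants, spinor norms and Dickson invariants are attained on two hyperbolic planes.
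Hence $y = y^{\prime}b$ with $y^{\prime} \in B_{i}$ and $b \in A_{e^{\prime}}.$ By Lemma 2 iii), $y$ and $y^{\prime}$ have the same trace on $V.$ The wide group $B_{i}$ centralizes a non-central element of order $p$ in $A_{i},$
so the same Lemma shows that this trace is ${\rm dim}_{k}(V).$

\medskip
Let $\varepsilon \in kG$ be an idempotent of augmentation $1$ which commutes with $x.$ The non-trivial $\langle x \rangle$-orbits on $G$ contribute nothing to its trace or to its augmentation. Therefore
$${\rm dim}_{k}(\varepsilon V) \equiv {\rm dim}_{k}(V) \not\equiv 0 \pmod{p}.$$
We apply this to the principal block idempotent of $kG,$ to ${\hat U}_{M},$ and to the product of ${\hat U}_{M}$ with the principal block idempotent of $kM.$ This gives the first two claims.
It also shows that, for the projective cover $P$ of $V,$ the projective $kM$-module $P^{U_{M}}$ has a non-zero summand in the principal block. Let $\Phi$ be the character of that summand.

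\medskip
The regular character of $M$ is a combination of Deligne-Lusztig characters, so $\Phi$ is not orthogonal to some $R_{T_{1}}^{M}(\theta).$ By the theorem of Brou\'e and Michel \cite{bm}, $\theta$ has $p$-power order.
Then $R_{T_{1}}^{M}(\theta)$ and $R_{T_{1}}^{M}(1)$ agree on $p$-regular elements, so $\Phi$ has a unipotent constituent. All unipotent characters of $M$ are principal series characters, as $S_{e}$ is a linear group.
Hence some constituent $\chi$ of the character of $P$ is a principal series character.

\medskip
We keep this character $\chi$ from now on.

\medskip
\noindent {\bf Lemma 8:} \emph{If $e>1,$ then the $kA_{j}$-module $V^{U_{j}}$ has no non-zero projective summand.}

\medskip
\noindent {\bf Proof:} We first recall the combinatorial description of unipotent characters. In the linear and unitary cases, they are labelled by partitions. We use one row, and let $f$ be the order (mod $p$) of $q$ or $-q$ respectively.

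\medskip
In the other cases they are labelled by symbols. These are configurations with two rows, taken up to a common shift and up to interchanging the rows. The principal series character belonging to a pair of partitions $(\alpha,\beta)$ has rows
$\{\alpha_{i}-i+1+c\}$ and $\{\beta_{i}-i+1\}.$ Here $c=1$ in types $B$ and $C,$ $c=0$ in type $D,$ and $c=2$ in type ${}^{2}D.$ The runners are the sets on which $(-1)^{\rho}q^{z}$ is constant (mod $p$), where $z$ is the level and $\rho \in \{0,1\}$ is the row.
Thus $f=e$ for odd $e$ and $f = e/2$ for even $e.$ A singular pair of length $s$ is an $s$-hook with $p \mid q^{s}-1$ or an $s$-cohook with $p \mid q^{s}+1.$ In all cases, $f \leq 2e.$

\medskip
We need two theorems.

\medskip
\noindent a) For odd $p,$ the labels of unipotent characters in the same $p$-block have the same core (Cabanes-Enguehard \cite{ce}, with the description of the series in \cite{bmm}).

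\medskip
\noindent b) Let $A$ be one of our classical groups, and let $s$ be a multiple of $f.$ There is a rational Levi subgroup $K$ of $A,$ with a central torus of order $q^{s} \mp 1$ (divided by $q \mp 1$ in the linear and unitary cases),
whose unipotent characters are labelled by the configurations which result from moving a bead down its runner by $s$ levels. If $\psi$ has label $R,$ and $R$ does not have two equal rows, then $R_{K}^{A}(\psi)$ is a signed sum
over all ways of moving a bead of $R$ up its runner by $s$ levels. The terms are the characters with the resulting labels. This is the Murnaghan-Nakayama rule in the linear and unitary cases, and is Asai's theorem otherwise (see Section 4.6 of \cite{gm}, or \cite{luebmal}).
We use it only when $R$ has rank at least $4.$

\medskip
Let $\Lambda_{1}$ be the label of $\chi.$ Let $\Lambda_{2}$ be obtained by interchanging the rows, or let $\Lambda_{2} = \Lambda_{1}$ if there is only one row. The label of the trivial character has a single raised bead, and pushing it down shows that its core has size at most $f+3.$
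By a) and Lemma 7, the same is true of $\Lambda_{1}$ and $\Lambda_{2}.$

\medskip
Suppose that $\Psi$ is the character of a non-zero projective summand for $A = A_{j}.$ By Lemma 3, its constituents are principal series characters. Let $\mathcal{F}$ be the set of their labels, with both orders of the rows.
Each is obtained from $\Lambda_{1}$ or $\Lambda_{2}$ by at most $2j$ steps (the factor $2$ is for the unitary case). None has two equal rows, as $n-j$ is odd.

\medskip
Take $S \in \mathcal{F}$ and a singular pair $(b,g)$ of $S$ which is not cancelled. Put $R = S_{b,g},$ and suppose that $R$ has rank at least $4.$ This excludes only an absolutely bounded number of pairs.
The rows of $R$ are distinct, for otherwise $S$ with its rows interchanged would cancel the pair. Let $K$ and $\psi$ be as in b). Since the pair is not cancelled, exactly one term of $R_{K}^{A}(\psi)$ is a constituent of $\Psi.$
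Hence $\langle \Psi, R_{K}^{A}(\psi) \rangle \neq 0.$

\medskip
On the other hand, $p$ divides the order of the central torus, so $K$ has a non-trivial linear character $\theta$ of $p$-power order which is trivial on its semisimple part. The generalized characters $R_{K}^{A}(\psi)$ and $R_{K}^{A}(\theta\psi)$ agree on $p$-regular elements,
and the second has no unipotent constituent. As $\Psi$ vanishes on $p$-singular elements, we obtain
$$\langle \Psi, R_{K}^{A}(\psi) \rangle = \langle \Psi, R_{K}^{A}(\theta\psi) \rangle = 0.$$
This contradiction shows that all but a bounded number of the singular pairs of $S$ are cancelled. Lemma 5 now bounds $\sigma(S)/f,$ which is at least $(n-j)/2e.$ But $n/e$ is large.

\medskip
\noindent {\bf Lemma 9:} \emph{Suppose that $e>1.$ Let $A$ be one of the groups $A_{i}$ or $S_{i},$ and suppose that $A$ has a standard Levi subgroup with semisimple part ${\rm SL}_{e}(q_{0})^{a}.$
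If $Q \neq 0$ is a projective $kA$-module whose character is a sum of principal series characters, then ${\rm dim}_{k}(Q^{U \cap A}) \geq 2^{a}.$}

\medskip
\noindent {\bf Proof:} Harish-Chandra restriction gives a non-zero projective module for ${\rm SL}_{e}(q_{0})^{a}$ whose character is a sum of principal series characters. An indecomposable summand is a tensor product of $a$ such modules for ${\rm SL}_{e}(q_{0}).$
In each factor, a maximal unipotent subgroup has a fixed space of dimension at least $2.$ For otherwise the factor would afford the trivial or the Steinberg character, and both have degree prime to $p.$

\medskip
\noindent {\bf Lemma 10:} \emph{If $L$ is a classical group in characteristic other than $p,$ then $V$ is trivial.}

\medskip
\noindent {\bf Proof:} We first show that $V^{U} \neq 0.$ This is part of Lemma 7 if $e=1,$ so suppose that $e>1$ and $V^{U}=0.$ Put $M = S_{e}T$ and $W = V^{U_{M}}.$ Since $V$ is a constituent of $\chi,$
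the group $M$ acts on $W$ through ${\rm PGL}_{e}(q_{0}).$ The proper Levi subgroups of ${\rm PGL}_{e}(q_{0})$ are $p^{\prime}$-groups. So each proper Harish-Chandra restriction of $W$ affords a sum of principal series characters, and is zero because $V^{U}=0.$
Thus $W$ is cuspidal.

\medskip
Let $X$ be a simple submodule of $W.$ Then $V$ is a quotient of $R_{M}^{G}(X),$ so by the Mackey formula $W$ is a direct sum of conjugates of $X.$ These have dimension prime to $p$ by Lemma 7, so there are at most $d$ summands.
Let $\psi$ be a regular linear character of $Y = U \cap S_{e}.$ It occurs exactly once in each simple cuspidal module of ${\rm GL}_{e}(q_{0})$ (see \cite{james}). Hence the $\psi$-eigenspace $W_{\psi}$ has dimension between $1$ and $d.$

\medskip
Put $i = \max(e,j)$ and $M^{\prime} = S_{e}A_{i}T,$ and let $Q$ be the $\psi$-eigenspace of $Y$ on $V^{U_{M^{\prime}}}.$ This is a $kA_{i}$-summand of $[V,Y],$ and $Y \leq B_{i}.$ So $Q$ is projective by Lemma 2, and its character is a sum of principal series characters by Lemma 3.
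But $Q^{U \cap A_{i}} = W_{\psi},$ which contradicts Lemma 9, as $n/e$ is large.

\medskip
Hence $V^{U}$ is a simple module for ${\hat U}kG{\hat U},$ and it determines $V.$ The torus $T$ acts trivially on it, as it does on the $U$-fixed points of $\chi.$ The algebra is generated by ${\hat U}T$ and the elements
$\tau_{i} = {\hat U}n_{i}{\hat U},$ where $n_{i}$ represents the $i$-th simple reflection. On $V^{U},$ the $\tau_{i}$ are invertible and satisfy the braid relations. It suffices to prove that they all act as the identity, for then $V^{U} \cong k^{U},$ and so $V \cong k.$

\medskip
Suppose that $e>1,$ and let $Y$ now be the first simple root subgroup. Then $[V^{U_{j}},Y]$ is a projective $kA_{j}$-module by Lemma 2, so is zero by Lemma 8. Thus $S_{j}$ acts trivially on $V^{U_{j}},$ and $\tau_{1}=1$ on $V^{U}.$
Suppose that $e=1,$ and put $M^{\prime} = S_{j}T.$ An element of order $p$ in $T \cap A_{j}$ which is not central in $G$ is central in $M^{\prime},$ so acts trivially on $V^{U_{M^{\prime}}}.$ This space therefore has dimension at most $d.$ Again $S_{j}$ acts trivially on it, and $\tau_{1}=1.$

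\medskip
The braid relations now give $\tau_{i}=1$ for each simple reflection conjugate to the first. We are done unless the Weyl group has type $B_{n}.$ In that case only $\tau_{n}$ remains, so $V^{U}$ is $1$-dimensional.
Put $m = n-j,$ so that $A_{m}$ is wide, commutes with $S_{m}$ and contains $n_{n}.$ If $e=1,$ the argument just given, with $M^{\prime} = A_{m}T$ and an element of $T \cap S_{m},$ shows that $\tau_{n}=1.$

\medskip
If $e>1,$ put $Y = U \cap A_{m}$ and consider the $kS_{m}$-module $D = V^{U_{m}Y}.$ Its $(U \cap S_{m})$-fixed space is $V^{U},$ so it has no non-zero projective summand, by Lemmas 3 and 9.
The element $\tau = {\hat Y}n_{n}{\hat Y}$ acts as an endomorphism of $D.$ By Lemma 2 i), it induces the identity on $D(u)$ for every shifted element $u$ of $S_{m}.$ The Fitting summand of $D$ on which $\tau-1$ is invertible is therefore projective, so is zero.
Thus $\tau$ is unipotent. It acts as $\tau_{n}$ on the line $V^{U},$ so $\tau_{n}=1.$

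\medskip
\noindent {\bf Lemma 11:} \emph{If $L$ is of Lie type in characteristic $p,$ then ${\rm dim}_{k}(V) \leq d^{2}.$}

\medskip
\noindent {\bf Proof:} We may suppose that $L$ is simply connected. We use Steinberg's restriction and tensor product theorems \cite{stein}, and write $M^{[i]}$ for the $i$-th Frobenius twist of $M.$
We write $X(m)$ for the simple ${\rm SL}_{2}$-module of highest weight $m.$

\medskip
Let $q=p^{a},$ and let $E = \{x(t) : t \in {\rm GF}(q)\}$ be a root subgroup of ${\rm SL}_{2}(q).$ The monomials $t^{m}$ with $0 \leq m<q$ form a basis of the functions on $E.$ Let $u_{i} \in kE$ be the element of the dual basis
corresponding to $t^{p^{i}}.$ It is a shifted element, since it vanishes on the constants, while the additive function $t^{p^{i}}$ vanishes on $J(kE)^{2}.$ If $x(t)$ acts on a module as a polynomial in $t$ of degree less than $q,$ then $u_{i}$ acts as the coefficient of $t^{p^{i}}.$
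This has two consequences.

\medskip
\noindent a) Let $M = \bigotimes_{i<a} X(m_{i})^{[i]},$ where each $m_{i} \leq p-1$ and some $m_{h}<p-1.$ Then $u_{h}$ acts as a single Jordan block on factor $h$ and as the identity on the other factors. Hence $\delta(M) \geq \prod_{i \neq h}(m_{i}+1).$

\medskip
\noindent b) Let $M = \bigotimes_{i \in I} M_{i}^{[i]},$ where $x(t)$ acts on each $M_{i}$ as a polynomial of degree at most $c(p-1).$ If $c$ and $|I|$ are bounded and $a$ is large, then $\delta(M) = {\rm dim}_{k}(M).$
For $I$ misses $g$ cyclically consecutive residues (mod $a$), where $2^{g-1} \geq c.$ After a field automorphism these are the last $g.$ Then $x(t)$ has degree less than $cp^{a-g} \leq p^{a-1},$ so $u_{a-1}$ annihilates $M.$

\medskip
For ${}^{2}B_{2}$ and ${}^{2}F_{4},$ all simple modules are self-dual, so those of odd dimension are trivial by Fong's lemma. For ${}^{2}G_{2}(3^{a}),$ where $a$ is large, $V$ is a tensor product of $t$ distinct twists of the $7$-dimensional module.
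On the subgroup ${\rm PSL}_{2}(3^{a}),$ that module is the direct sum of a twist of $X(2)$ and a tensor product of two twists of $X(1).$ If $t<a,$ the first summands and a) give $3^{t} \leq d,$ so that $7^{t} \leq d^{2}.$
If $t=a,$ the second summands give a summand $\bigotimes_{i<a} (X(0) \oplus X(2))^{[i]}$ of $V.$ Then a) gives $3^{a-1} \leq d,$ a contradiction.

\medskip
In the remaining cases, $L$ is defined over ${\rm GF}(q),$ and $V$ is the restriction of a simple module for the algebraic group with $q$-restricted highest weight $\lambda.$ It is not the Steinberg module.
For a set $I$ of simple roots, the weights congruent to $\lambda$ modulo $\mathbb{Z}I$ span a summand $V_{I}$ for the Levi subgroup of type $I.$ By Smith's theorem \cite{smith}, $V_{I}$ is simple of highest weight $\lambda.$

\medskip
Suppose first that the Lie rank is large. We work with the nodes of the diagram of the $BN$-pair. There is a node $I_{1}$ such that $V_{I_{1}}$ is not projective for the corresponding rank one subgroup of $L.$
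If $I_{2}$ is a set of other nodes, none joined to $I_{1},$ then $V_{I_{1} \cup I_{2}} = V_{I_{1}} \otimes V_{I_{2}},$ so ${\rm dim}_{k}(V_{I_{2}}) \leq d.$ Hence, if we delete $I_{1}$ and its neighbours, $\lambda$ vanishes on each remaining connected component
with at least $d$ nodes. One component contains a chain of $2d+5$ nodes. Repeating the argument with the middle node of this chain as $I_{1},$ we find that $\lambda=0.$

\medskip
Suppose now that the Lie rank is bounded, so that $a$ is large. Write $V = \bigotimes_{i<a} V_{i}^{[i]},$ where $V_{i}$ has $p$-restricted highest weight $\lambda_{i}.$ For each root length, $L$ meets a root ${\rm SL}_{2}$ of that length in a subgroup ${\rm SL}_{2}(q).$
Root subgroups act on each $V_{i}$ with degree at most $c(p-1),$ where $c$ is bounded. Also, by Smith's theorem and conjugacy, $V_{i}$ has a summand $X(m)$ for this ${\rm SL}_{2}$ whenever $m$ is the coordinate of $\lambda_{i}$ at a simple root of that length.

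\medskip
Put $t = d+2.$ If fewer than $2t$ of the $V_{i}$ are non-trivial, then b) gives ${\rm dim}_{k}(V) \leq d.$ Otherwise, there is a root length at which at least $t$ of the $\lambda_{i}$ have a non-zero coordinate.
By a), all coordinates of all the $\lambda_{i}$ at that length equal $p-1,$ since $2^{t-1}>d.$ As $V$ is not the Steinberg module, there is a second root length, at which some coordinate is not $p-1.$
By a) again, fewer than $t$ of the $\lambda_{i}$ have a non-zero coordinate at the second length.

\medskip
Choose adjacent simple roots $\beta$ of the first length and $\alpha$ of the second, and restrict to the ${\rm SL}_{2}$ of $\alpha.$ For each of the other indices $i,$ the module $V_{i}$ has a trivial summand. It also has a summand spanned by the weights in
$\lambda_{i}-\beta+\mathbb{Z}\alpha.$ This has dimension at least $2,$ because $\lambda_{i}-\beta$ is a weight which is moved by the reflection in $\alpha.$ Choose the second summand for $t$ of these indices and the trivial summand for the rest, and keep the exceptional factors whole.
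We obtain a summand of $V$ of dimension at least $2^{t}$ to which b) applies. This contradicts $\delta(V) \leq d.$

\section{Proof of the main Theorem}

\medskip
\noindent {\bf Theorem:} \emph{There is a polynomial $r,$ independent of $p,$ with the following property. Let $G$ be a finite group of $p$-rank at least $r(d),$ and let $V$ be a simple $kG$-module of dimension prime to $p$ with $\delta(V) \leq d.$
Then $V \cong {\rm Ind}_{H}^{G}(W)$ for a subgroup $H$ and a $kH$-module $W$ such that:}

\medskip
\noindent \emph{i) ${\rm dim}_{k}(W) \leq d.$}

\medskip
\noindent \emph{ii) $H$ contains a Sylow $p$-subgroup of $G,$ and no element of order $p$ fixes more than $d$ cosets of $H.$}

\medskip
\noindent \emph{In particular, if $V$ is primitive, then ${\rm dim}_{k}(V) \leq d.$}

\medskip
\noindent {\bf PROOF:} Write $V = {\rm Ind}_{H}^{G}(W)$ with $W$ simple and primitive. Then $[G:H]$ and ${\rm dim}_{k}(W)$ are prime to $p.$ Each coset fixed by an element $x$ of order $p$ gives a $k\langle x \rangle$-summand of $V$ of dimension prime to $p,$
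and so a non-projective Jordan block. This proves ii). Now $H$ has the same $p$-rank as $G,$ and $\delta(W) \leq d$ because $W$ is a summand of ${\rm Res}^{G}_{H}(V).$ We may therefore suppose that $V$ is primitive. By Lemma 1, it suffices to show that ${\rm dim}_{k}(V)$ is bounded.

\medskip
If an element of order $p$ acts trivially, then ${\rm dim}_{k}(V) \leq d.$ Otherwise the kernel is a $p^{\prime}$-group, and we may suppose that $V$ is faithful. Then $O_{p}(G)=1,$ so by Lemma 4, $G$ has a component $L$ of order divisible by $p.$
The centre of $L$ is a $p^{\prime}$-group. Since $E(G)$ acts homogeneously on $V,$ so does $L.$ Hence $V \cong X \otimes X^{\prime}$ as a module for $L \times C_{G}(L),$ where $X$ is a simple $kL$-module and $X^{\prime} = {\rm Hom}_{kL}(X,V).$
Both factors have dimension prime to $p.$ An element of order $p$ in $L$ shows that ${\rm dim}_{k}(X^{\prime}) \leq d.$

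\medskip
If $p$ divides $|C_{G}(L)|,$ then in the same way ${\rm dim}_{k}(X) \leq d,$ and we are done. Otherwise $L$ is the only component of order divisible by $p,$ so $L \lhd G.$
The group $G/LC_{G}(L)$ embeds in ${\rm Out}(L),$ which has $p$-rank at most $4$ by the classification \cite{gls}. Thus $L$ has large $p$-rank. Since $\delta(X) \leq d,$ Lemmas 6, 10 and 11 show that ${\rm dim}_{k}(X) \leq d^{2}.$
Hence ${\rm dim}_{k}(V) \leq d^{3},$ which completes the proof.

\section{Concluding Remarks}
We first prove the converse mentioned in the Introduction. It shows that the Theorem describes the modules in question completely, up to replacing $d$ by $d^{2}.$

\medskip
\noindent {\bf Lemma 12:} \emph{If $H$ and $W$ satisfy i) and ii) of the Theorem, then $\delta({\rm Ind}_{H}^{G}(W)) \leq d^{2}.$}

\medskip
\noindent {\bf Proof:} Let $u \in kE$ be a shifted element. Let $E_{0} \neq 1$ be the smallest subgroup of $E$ such that the image of $u$ in $J(kE)/J(kE)^{2} \cong k \otimes E$ lies in $k \otimes E_{0}.$
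If a subgroup $E_{1}$ of $E$ does not contain $E_{0},$ then $u$ maps to a shifted element of $E/E_{1}.$ Hence it has only Jordan blocks of size $p$ on $k(E/E_{1}),$ and so on any module induced from $E_{1}.$
By Mackey decomposition, only the cosets fixed by $E_{0}$ contribute non-projective blocks. There are at most $d$ of these, and each contributes at most $d$ to the dimension.

\medskip
We have made no attempt to optimize $r,$ but it must grow at least linearly. Take $p=3$ and $n \equiv 2$ (mod $3$) with $n \geq 8,$ and let $V$ be the $(n-1)$-dimensional summand of the natural permutation module for ${\rm Alt}(n).$
This is simple and primitive. By the argument of Lemma 12, each shifted element has a Jordan block of size $3$ on $V.$ So $\delta(V) \leq n-4 < {\rm dim}_{k}(V),$ while the $3$-rank is $(n-2)/3.$

\medskip
Some hypothesis on the dimension is needed, as projective simple modules have $\delta = 0.$ It is also not enough to test genuine elements of order $p.$ For odd $p$ and $p^{a}>11,$ the simple module $\bigotimes_{i<a}X(p-2)^{[i]}$ for ${\rm SL}_{2}(p^{a})$
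has dimension $(p-1)^{a}.$ This is less than the index of any proper subgroup, so the module is primitive. Each element of order $p$ acts as a tensor product of Jordan blocks of size $p-1,$ and so has just one non-projective block.

\medskip
Finally, we record a consequence for modules of constant Jordan type in the sense of \cite{cfp}. If $G$ has $p$-rank at least $\max(r(d),d^{2}+1),$ then a faithful primitive simple module of $p^{\prime}$-dimension and constant Jordan type has more than $d$ non-projective blocks.
For otherwise, by the Theorem and Lemma 1, some shifted element annihilates the module. Then they all do, and every element of order $p$ acts trivially.

\end{document}
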